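\documentclass[floats,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\nn}{\nonumber}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\tb}{\tilde\beta}

\begin{document}

\title{Null-Plane Current Algebra and the Absolute Widths of Excited Charmed Strange Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy-quark spin symmetry relates the three electromagnetic decays of the $D_{s0}(2317)$ and $D_{s1}(2460)$ to one coupling, $\tb$, but leaves its value open. This coupling is shown to lie in an interval fixed by the charge radii and magnetic moments of the ground states and by the axial couplings $g$ and $h$. The inequality holds for arbitrary quark masses, has corrections of order $1/N_c$, and assumes nothing about the structure of the even-parity states. Lattice inputs and the measured branching ratios then give $\Gamma[D_{s0}(2317)]\lesssim 0.3$~MeV and $\Gamma[D_{s1}(2460)]\lesssim 0.5$~MeV, compared with experimental limits of 3.8 and 3.5~MeV. The same argument bounds the Isgur-Wise function $\tau_{1/2}(1)$ from above and below. The widths predicted for $DK$ molecules are allowed only if the positions of the quark and antiquark in the ground state are not too strongly anticorrelated.
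\end{abstract}

\maketitle

\section{Introduction}

More than twenty years after their discovery~\cite{babar,cleo}, the widths of the $D_{s0}(2317)$ and $D_{s1}(2460)$ are unmeasured. The upper limits are 3.8 and 3.5~MeV~\cite{pdg}. Relative rates are much better known. With two recent observations by Belle and Belle~II~\cite{belle0,belle1}, all three electromagnetic transitions to the ground states have been seen:
\begin{eqnarray}\label{data}
\frac{{\rm Br}(D_{s0}\to D_s^*\gamma)}{{\rm Br}(D_{s0}\to D_s\pi^0)} &=& 0.0713\pm0.0075 \quad \mbox{\cite{belle0}}\,,\nn\\
\frac{{\rm Br}(D_{s1}\to D_s\gamma)}{{\rm Br}(D_{s1}\to D_s^*\pi^0)} &=& 0.38\pm0.05 \quad \mbox{\cite{pdg}}\,,\nn\\
\frac{{\rm Br}(D_{s1}\to D_s^*\gamma)}{{\rm Br}(D_{s1}\to D_s\gamma)} &=& 0.74\pm0.08 \quad \mbox{\cite{belle1}}\,.
\end{eqnarray}
LHCb has also found a narrow bottom strange state near 5700~MeV~\cite{lhcb}, the likely partner of the $D_{s0}$.

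In the heavy-quark limit the electromagnetic decays depend on a single coupling $\tb$~\cite{beh,cdf}. Mehen and Springer~\cite{ms} computed the leading corrections in heavy-hadron chiral perturbation theory (HH$\chi$PT) and found that couplings of natural size could describe the data. In that analysis $\tb$ is a free parameter. A corresponding contact term is free in the effective theory of $D^{(*)}K$ molecules~\cite{cleven,fu,fghn}. Quark models and light-cone sum rules~\cite{godfrey,zhang,cdo} give values for the rates, but only after a structure for the states has been assumed. Since $\tb$ is unconstrained, the ratios in Eq.~(\ref{data}) have not provided a model-independent limit on the absolute widths.

In section II it is shown that $\tb$ is not free. It obeys
\begin{equation}\label{main}
\left|\,\tb-\frac{g\,h\,\beta}{1-g^2}\,\right|\;\le\;\sqrt{1-\frac{h^2}{1-g^2}}\;\sqrt{L-\frac{\beta^2}{1-g^2}}\;.
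\end{equation}
Here $g$ and $h$ are the axial couplings of HH$\chi$PT, $\beta$ is the magnetic coupling of the ground states, and $L$ is their mean square transverse dipole moment. When these quantities are defined as averages over the heavy-quark spin, Eq.~(\ref{main}) has no $1/m_Q$ corrections. The one dynamical assumption is that quark pairs can be neglected in the \emph{ground} states, which is exact for a large number of colors $N_c$. Section III combines Eq.~(\ref{main}) with Eq.~(\ref{data}) and published lattice results to obtain
\begin{equation}\label{headline}
\Gamma[D_{s0}(2317)]\lesssim 0.3\ (0.5)\ {\rm MeV}\,,\qquad
\Gamma[D_{s1}(2460)]\lesssim 0.5\ (0.9)\ {\rm MeV}\,.
\end{equation}
The first numbers use $h\ge0.55$. Those in parentheses use no information on $h$.

The closest earlier work is that of Chow and Pirjol~\cite{cp}. They applied the Cabibbo-Radicati~\cite{cr} and Adler-Weisberger~\cite{aw} sum rules to static heavy mesons, constraining the radiative and the pionic couplings separately. Weinberg's algebraic treatment of axial charges and dipole operators~\cite{weinberg} was applied to heavy mesons in Ref.~\cite{bs}, under the assumption that the lowest multiplets saturate the algebra. Ref.~\cite{bh} gives a modern account of the null-plane sum rules. Positivity of transverse densities was used by Burkardt~\cite{burkardt} to limit the helicity-flip distribution of the nucleon, and the reality of the last square root in Eq.~(\ref{main}) is a statement of that type. The new step here is to treat the axial and electromagnetic sum rules as entries of one positive matrix, whose off-diagonal entry is a sum rule of the Fubini-Furlan-Rossetti kind~\cite{ffr}, and to do so at finite $m_Q$. No saturation is assumed. For the same inputs, the limit on the rates is three to five times stronger than the one from the charge-radius sum rule alone.

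Section IV returns to a question raised in Ref.~\cite{ms}, whether electromagnetic decays disfavor the molecular interpretation. The widths currently predicted for molecules are not excluded. However, they require a definite inequality to hold for one ground-state matrix element.

\section{Null-Plane Sum Rules for the Electromagnetic Couplings}

Consider $Q\bar s$ mesons quantized on the plane $x^+=x^0+x^3=0$. Let $j_a^\mu$, with $a=s,Q$, be the flavor currents, normalized so that the valence constituent has unit charge. For $q^+=0$ their matrix elements have the standard overlap representation~\cite{soper}
\begin{equation}\label{overlap}
\frac{1}{2P^+}\langle n,P+q|\,j_a^+(0)\,|m,P\rangle=\langle n|\sum_i n_i^a\,e^{i{\bf q}\cdot{\bf b}_i}|m\rangle\,.
\end{equation}
The states on the right are internal states of unit norm. Parton $i$ has charge $n_i^a$ and transverse position ${\bf b}_i$ relative to the center of momentum. In the same way, the charge $X$ of the current $\bar s\gamma^+\gamma_5 s$ is twice the sum of the strange quark and antiquark helicities. These operators conserve parton number.

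The ground states are a pseudoscalar $P$ and a vector $V$. It is assumed that they contain $Q$, $\bar s$ and any number of gluons, but no further quark pairs. This is true as $N_c\to\infty$~\cite{thooft}. On such states the operator in Eq.~(\ref{overlap}) is $e^{i{\bf q}\cdot{\bf b}_a}$. Defining $B_a=i(b_a^1-ib_a^2)$, which lowers the helicity by one unit, one has
\begin{equation}\label{algebra}
X^2=1\,,\qquad B_a^\dagger B_a={\bf b}_a^2\,,\qquad [X,B_a]=0\,.
\end{equation}

The helicity states of $P$ and $V$ are arranged as
\begin{equation}\label{basis}
|H;\up\up\rangle=|V_+\rangle\,,\quad |H;\dn\dn\rangle=|V_-\rangle\,,\quad
|H;\up\dn\rangle=\frac{|V_0\rangle+|P\rangle}{\sqrt2}\,,\quad
|H;\dn\up\rangle=\frac{|V_0\rangle-|P\rangle}{\sqrt2}\,.
\end{equation}
States $|S;\sigma s\rangle$ are built in the same way from the even-parity axial vector $A$ and scalar $S_0$. As $m_Q\to\infty$ the first label becomes the heavy-quark spin and the second the spin of the light degrees of freedom. At finite $m_Q$, Eq.~(\ref{basis}) is simply a choice of orthonormal basis.

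Two discrete symmetries preserve the null plane. The first is time reversal followed by a rotation by $\pi$ about the 2-axis. It is antiunitary, preserves helicities, and sends $(b^1,b^2)\to(-b^1,b^2)$. It therefore leaves $X$ and $B_a$ invariant. The phases of the states can be chosen so that they are invariant too, and all matrix elements below are then real. The second symmetry is the reflection $Y$, $x^2\to-x^2$, which is parity times the same rotation. Because $P$ and $V$ have equal parity, for any $m_Q$
\begin{equation}\label{mirror}
YXY^{-1}=-X\,,\qquad YB_aY^{-1}=-B_a^\dagger\,,\qquad
Y|H;\sigma s\rangle=-(2\sigma)(2s)\,|H;-\sigma,-s\rangle\,,
\end{equation}
where $\sigma,s=\pm\frac12$.

Now introduce four families of states labeled by $\sigma$,
\begin{equation}
u_H=|H;\sigma\dn\rangle\,,\qquad u_S=|S;\sigma\dn\rangle\,,\qquad
x=X|H;\sigma\dn\rangle\,,\qquad w_a=B_a|H;\sigma\up\rangle\,,
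\end{equation}
with the positive inner product $(u,v)=\frac12\sum_\sigma\langle u_\sigma|v_\sigma\rangle$. The families $u_H$ and $u_S$ are orthonormal. The spin-averaged couplings are defined by
\begin{equation}\label{defs}
(u_H,x)=-g\,,\qquad (u_S,x)=h\,,\qquad (u_H,w_a)=\beta_a\,,\qquad (u_S,w_a)=\tb_a\,.
\end{equation}
The overall signs of $u_S$ and of the $B_a$ are chosen to make $h$ and $\beta_s$ positive. In the heavy-quark and $SU(3)$ limits, $g$, $h$ and $\tb_s$ are, up to signs, the couplings $g$, $h$ and $\tb$ of Ref.~\cite{ms}.

The remaining inner products are
\begin{equation}\label{sumrules}
(x,x)=1\,,\qquad (w_a,w_a)=L_a\,,\qquad (x,w_a)=0\,,
\end{equation}
where $L_a$ is the average of $\langle{\bf b}_a^2\rangle$ over the four ground states. The first two follow from Eq.~(\ref{algebra}), since $Y$ equates the averages over $s=\,\up$ and $s=\,\dn$. To prove the third, let $T_\sigma=\langle H;\sigma\dn|XB_a|H;\sigma\up\rangle$. Using Eq.~(\ref{mirror}), then reality, and then $[X,B_a]=0$,
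\begin{equation}
T_\sigma=-\langle H;-\sigma,\up|XB_a^\dagger|H;-\sigma,\dn\rangle
=-\langle H;-\sigma,\dn|B_aX|H;-\sigma,\up\rangle=-T_{-\sigma}\,.
\end{equation}
The two terms in the spin average cancel. At finite $m_Q$ they need not vanish separately, which is why the average is taken. When a complete set of states is inserted, the three relations in Eq.~(\ref{sumrules}) become the Adler-Weisberger sum rule, a combination of the Cabibbo-Radicati and Gerasimov-Drell-Hearn~\cite{gdh} sum rules, and the Fubini-Furlan-Rossetti sum rule.

The bound follows by orthogonalization. The vector $y=x+g\,u_H$ satisfies
\begin{equation}
(y,u_H)=0\,,\qquad (y,y)=1-g^2\,,\qquad (y,u_S)=h\,,\qquad (y,w_a)=g\beta_a\,.
\end{equation}
Removing the components of $u_S$ and $w_a$ along $u_H$ and $y$ leaves
\begin{equation}
u_S'=u_S-\frac{h}{1-g^2}\,y\,,\qquad w_a'=w_a-\beta_a u_H-\frac{g\beta_a}{1-g^2}\,y\,,
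\end{equation}
with
\begin{eqnarray}\label{norms}
(u_S',u_S')&=&1-\frac{h^2}{1-g^2}\equiv\kappa^2\,,\qquad
(w_a',w_a')=L_a-\frac{\beta_a^2}{1-g^2}\equiv\Delta_a^2\,,\nn\\
(u_S',w_a')&=&\tb_a-\frac{gh\beta_a}{1-g^2}\,.
\end{eqnarray}
The Cauchy-Schwarz inequality gives Eq.~(\ref{main}) for each current separately.

The argument is linear in $B_a$, so it also applies to the electromagnetic dipole operator. In units of the antiquark charge $1/3$ this is $B=B_s+3e_QB_Q$. With $\beta=\beta_s+3e_Q\beta_Q$ and $\tb=\tb_s+3e_Q\tb_Q$,
\begin{equation}\label{em}
\left|\,\tb-\frac{gh\beta}{1-g^2}\,\right|\le\kappa\,\Delta\,,\qquad
\Delta^2=\Delta_s^2+9e_Q^2\Delta_Q^2+6e_Q\left(C-\frac{\beta_s\beta_Q}{1-g^2}\right),
\end{equation}
where $C=(w_s,w_Q)$ is the ground-state average of ${\bf b}_s\cdot{\bf b}_Q$. This correlation is not given by a form factor. The triangle inequality removes it:
\begin{equation}\label{triangle}
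\Delta\le\Delta_s+3|e_Q|\,\Delta_Q\,.
\end{equation}

Eq.~(\ref{em}) shows that a large $h$ narrows the interval for $\tb$. If the even-parity doublet saturates the Adler-Weisberger sum rule, $g^2+h^2=1$ as in Ref.~\cite{bs}, the interval shrinks to the point $\tb=g\beta/h$.

The even-parity states entered only through their normalization and their orthogonality to the ground states. They may be $c\bar s$ states, tetraquarks or molecules. To see the effect of finite $N_c$, split $x$ and $w_a$ into parts below and above a fixed invariant mass greater than that of the even-parity doublet. The matrix of inner products of $u_H$, $u_S$ and the low-mass parts is positive for any $N_c$, and it contains the physical couplings of Eq.~(\ref{defs}). Its other entries are finite-energy integrals of forward absorptive parts on the ground state, which differ from their large-$N_c$ limits at order $1/N_c$. Adding the positive high-mass part of the $N_c=\infty$ theory gives back Eq.~(\ref{sumrules}) up to terms of order $1/N_c$. These terms are not calculated here.

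The quantities in Eq.~(\ref{em}) are observables. Define the transition amplitudes
\begin{eqnarray}\label{amps}
a_0&=&\sqrt2\,\langle S_0|B|V_+\rangle\,,\qquad a_1=-\sqrt2\,\langle A_-|B|P\rangle\,,\nn\\
a_E+a_M&=&\sqrt2\,\langle A_0|B|V_+\rangle\,,\qquad a_E-a_M=\sqrt2\,\langle A_-|B|V_0\rangle\,.
\end{eqnarray}
Eqs.~(\ref{basis}) and (\ref{defs}) give
\begin{equation}\label{avg}
\tb=\tfrac14\,(a_0+a_1+2a_E)\,.
\end{equation}
As shown in the Appendix, the decay rates for photon energy $k$ are
\begin{equation}\label{rates}
\Gamma[0^+\to1^-\gamma]=\frac{\alpha k^3}{9}a_0^2\,,\quad
\Gamma[1^+\to0^-\gamma]=\frac{\alpha k^3}{27}a_1^2\,,\quad
\Gamma[1^+\to1^-\gamma]=\frac{2\alpha k^3}{27}(a_E^2+a_M^2)\,.
\end{equation}
In the heavy-quark limit $a_0=a_1=a_E=\tb$ and $a_M=0$, which reproduces the leading order rates of Ref.~\cite{ms}. The two spin-symmetry violating operators of that paper cancel in Eq.~(\ref{avg}) at first order. The Appendix also derives
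\begin{equation}\label{ground}
L_a=\frac{r_{P,a}^2+3r_{V,a}^2}{6}-\frac{G_M^a-1}{m_V^2}\,,\qquad
\beta_a=\frac12\left(\frac{G_M^a-2}{m_V}\pm\frac{2V_a}{m_P+m_V}\right),
\end{equation}
with the upper sign for $a=s$ and the lower for $a=Q$. Here $r^2_{P,a}$ and $r^2_{V,a}$ are mean square charge radii, $G_M^a$ is the magnetic form factor of $V$, and $V_a$ is the $V\to P\gamma$ form factor of Ref.~\cite{donald}. Both form factors are taken at $q^2=0$, and all refer to unit charge.

Two limits provide checks. For a nonrelativistic antiquark of mass $m$ bound to a static source, $\beta_s=1/m$ and $L_s=\frac23\langle r^2\rangle$. The Melosh rotation gives $1-g^2=2\langle p^2\rangle/3m^2$. The condition $\Delta_s^2\ge0$ is then the uncertainty relation $\langle r^2\rangle\langle p^2\rangle\ge9/4$. A harmonic oscillator has $\Delta_s=0$, and the Clebsch-Gordan coefficient for $j=\frac12$ gives $h^2=\frac23(1-g^2)$. Eq.~(\ref{main}) becomes the equality $\tb_s=\frac23\langle r^2\rangle^{1/2}$, which is the correct electric dipole amplitude for the oscillator. The bound is therefore attained in this limit.

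Second, take $a=Q$ and $m_Q\to\infty$. The elastic form factor is the Isgur-Wise function, with slope $\rho^2$, so $L_Q=2\rho^2/m_Q^2$ and $\beta_Q=-1/m_Q$. With the definition of $\tau_{1/2}$ in Ref.~\cite{iw} and a choice of its sign, $\tb_Q=-2\tau_{1/2}(1)/m_Q$. Eq.~(\ref{main}) becomes
\begin{equation}\label{tau}
\left|\,2\tau_{1/2}(1)-\frac{gh}{1-g^2}\,\right|\le\kappa\,\sqrt{2\rho^2-\frac{1}{1-g^2}}\;.
\end{equation}
The Bjorken and Uraltsev sum rules~\cite{iw,uraltsev} bound $|\tau_{1/2}|$ only from above, whereas Eq.~(\ref{tau}) can also bound it from below. For nonstrange static mesons, the central lattice values $g=0.49$~\cite{alpha} and $h=0.84$~\cite{bgg}, together with $\rho^2=1.2$, give $0.13\le\tau_{1/2}(1)\le0.41$. The direct lattice result is $0.30\pm0.03$~\cite{bwp}.

\section{Electromagnetic and Strong Widths}

The numerical analysis needs approximations that were not needed in section II. They are stated as they arise.

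The radii are taken from the lattice calculation of Ref.~\cite{can}, which uses a single lattice spacing. Its ensemble with $m_\pi\approx700$~MeV has a light valence quark close to the strange quark mass. On that ensemble, in fm$^2$,
\begin{equation}
r_{P,s}^2=0.226(20)\,,\quad r_{V,s}^2=0.270(31)\,,\quad
r_{P,c}^2=0.040(9)\,,\quad r_{V,c}^2=0.035(13)\,.
\end{equation}
Ref.~\cite{donald} gives $V_s=3.07(17)$ and $V_c=1.23(7)$. The magnetic moments of the $D_s^*$ are estimated from spin symmetry, $G_M^a=2m_VV_a/(m_P+m_V)$, and assigned an error of 20\%. The $D^*$ width~\cite{pdg} gives $g=0.55$, and an error of 0.05 is assigned for its use in the strange sector. Eqs.~(\ref{norms}) and (\ref{ground}) then yield, in powers of GeV$^{-1}$,
\begin{eqnarray}\label{inputs}
L_s&=&3.95\,,\qquad \beta_s=1.03\,,\qquad\ \ \,\Delta_s^2=2.42\pm0.8\,,\nn\\
L_c&=&0.56\,,\qquad \beta_c=-0.473\,,\qquad \Delta_c^2=0.24\pm0.21\,.
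\end{eqnarray}
The two magnetic couplings nearly cancel, $\beta=\beta_s+2\beta_c=0.08$~GeV$^{-1}$, so the interval for $\tb$ is centered close to zero. Its half-width is at most $\kappa(\Delta_s+2\Delta_c)$, where $\Delta_s+2\Delta_c=2.53\pm0.5$~GeV$^{-1}$. Thus
\begin{equation}\label{number}
|\tb|\le\left(0.066\,h+2.53\,\kappa\right){\rm GeV}^{-1}\,.
\end{equation}

The coupling $h$ can be estimated from $SU(3)$ and the Goldberger-Treiman relation,
\begin{equation}
h=\frac{f_K\,g_{DK}}{\sqrt2\,(m_{D_{s0}}^2-m_D^2)}\,,\qquad f_K=156~{\rm MeV}\,.
\end{equation}
The pole residue $g_{DK}=9.4$~GeV~\cite{fghn} gives $h=0.55$. The $D_{s1}$ residue, 10.1~GeV, gives the same value. The nonstrange determinations, $0.69\pm0.09$~\cite{ms} and $0.84$~\cite{bgg}, are larger and would strengthen the bound, so $h\ge0.55$ is used for reference.

Eq.~(\ref{number}) gives $|\tb|\le1.94$~GeV$^{-1}$ for $h\ge0.55$, and $|\tb|\le2.53$~GeV$^{-1}$ for any $h$. For comparison, the Cabibbo-Radicati sum rule alone does not separate the two photon helicities and gives $\beta_a^2+\tb_a^2\le2L_a$. Applied to both currents with the same inputs, it allows $|\tb|$ up to 4.5~GeV$^{-1}$.

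With physical masses, the coefficients of the squared amplitudes in Eq.~(\ref{rates}) are 6.15, 23.4 and 18.2~keV\,GeV$^2$. Let $\Gamma_0=\Gamma[D_{s0}\to D_s\pi^0]$ and $\Gamma_1=\Gamma[D_{s1}\to D_s^*\pi^0]$, in keV. Then Eq.~(\ref{data}) implies, in GeV$^{-1}$,
\begin{equation}\label{extract}
|a_0|=0.108\sqrt{\Gamma_0}\,,\qquad |a_1|=0.128\sqrt{\Gamma_1}\,,\qquad
\sqrt{a_E^2+a_M^2}=0.124\sqrt{\Gamma_1}\,.
\end{equation}
The ratio of the last two is $0.98\pm0.05$, as spin symmetry predicts. Accordingly, $a_0$, $a_1$ and $a_E$ are taken to have a common sign, and $a_M^2$, which is of order $1/m_c^2$, is dropped. This gives
\begin{equation}\label{link}
|\tb|=\left(0.027\sqrt{\Gamma_0}+0.094\sqrt{\Gamma_1}\right){\rm GeV}^{-1}\,.
\end{equation}
At leading order $\Gamma_0$ and $\Gamma_1$ are equal to within 1\%~\cite{ms}. The resulting limits are listed in Table~\ref{tab}. The total widths assume that $D_s\pi^0$ and $D_s^*\gamma$ exhaust the $D_{s0}$ decays, and use ${\rm Br}(D_{s1}\to D_s\gamma)=(18\pm4)\%$~\cite{pdg}.

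\begin{table}[!h]
\begin{center}
\begin{tabular}{c|ccccc}
 & $\ |\tb|$ (GeV$^{-1}$)\ & $\ \Gamma_0=\Gamma_1\ $ & $\ \Gamma[D_{s1}\to D_s\gamma]\ $ & $\ \Gamma[D_{s0}]\ $ & $\ \Gamma[D_{s1}]\ $\\
\hline
any $h$ & 2.53 & 440 & 170 & 470 & 920\\
$h\ge0.55$ & 1.94 & 260 & 98 & 280 & 540\\
$h\ge0.70$ & 1.43 & 140 & 53 & 150 & 290\\
\hline
Experiment~\cite{pdg} & & & & 3800 & 3500
\end{tabular}
\end{center}
\caption{Upper limits for central values of the inputs. Widths are in keV.}
\label{tab}
\end{table}

Input errors make the limits on the widths uncertain by roughly 45\%, not counting $1/N_c$ corrections or lattice discretization effects in the radii. Changing $\Gamma_0/\Gamma_1$ by a factor of two in either direction moves the $D_{s1}$ limits by about 15\%. The $D_{s0}$ limit changes by an additional factor of $\Gamma_0/\Gamma_1$.

The assumptions about signs and $a_M$ can be avoided at little cost. Bessel's inequality for the projection of $w_s+2w_c-\beta u_H$ onto all states of the even-parity doublet, followed by the triangle inequality, gives
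\begin{equation}
\tfrac14\left(a_0^2+a_1^2+2a_E^2+2a_M^2\right)\le\left(\sqrt{L_s-\beta_s^2}+2\sqrt{L_c-\beta_c^2}\right)^2=8.2~{\rm GeV}^{-2}\,.
\end{equation}
This involves only the rates and is independent of $g$ and $h$. With Eq.~(\ref{extract}) it gives $\Gamma_0=\Gamma_1\le560$~keV.

For bottom mesons $3e_Q=-1$, and the magnetic couplings add. An estimate follows from using the charm values of the strange radii and of $V_s/(m_P+m_V)$, together with $\beta_Q=-1/m_V$, $L_Q=2\rho^2/m_V^2$ and $\rho^2=1.2$. These give $\beta=1.50$, $\Delta_s=1.30$ and $\Delta_Q=0.18$~GeV$^{-1}$. For $h=0.55$ the allowed interval is $-0.5\le\tb\,{\rm GeV}\le1.8$. If the LHCb state is the $B_{s0}$, with mass 5700~MeV and $a_0\simeq\tb$, then
\begin{equation}
\Gamma[B_{s0}\to B_s^*\gamma]\lesssim55~{\rm keV}\,.
\end{equation}
The limit becomes 75~keV if the mean square radii are 30\% larger than for charm.

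\section{Absolute Widths and $DK$ Molecules}

Ref.~\cite{ms} concluded from leading order amplitudes that molecules would have electromagnetic branching fractions far above the data. Later calculations changed this picture. Meson loops with physical isospin splittings raise the strong widths to about 100~keV~\cite{faessler,lutz,cleven,fu}, and the radiative amplitude includes a contact term as large as the loops~\cite{cleven}. Because that term is fitted, the overall size of the branching ratios no longer tests the strong widths. Eq.~(\ref{em}) restores such a test, since it constrains the sum of the loops and the contact term.

The molecular values used in Ref.~\cite{fghn} are $\Gamma_0=132$~keV and $\Gamma_1=111$~keV. By Eq.~(\ref{link}) they require $|\tb|=1.30$~GeV$^{-1}$. This satisfies Eq.~(\ref{number}) provided $h\le0.73$, and the residues of the same calculations give $h=0.55$. Present information therefore does not exclude these widths.

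However, Eq.~(\ref{number}) allows the quark and antiquark dipoles to add in the most favorable way. For $h=0.55$, the sharper form in Eq.~(\ref{em}) requires $\Delta\ge1.68$~GeV$^{-1}$. With the central values in Eq.~(\ref{inputs}),
\begin{equation}\label{test}
C\ge-0.84~{\rm GeV}^{-2}\,,\qquad{\rm or}\qquad
\frac{\langle{\bf b}_s\cdot{\bf b}_c\rangle}{\sqrt{\langle{\bf b}_s^2\rangle\langle{\bf b}_c^2\rangle}}\ge-0.57\,.
\end{equation}
This is a condition on the $D_s$ and $D_s^*$ alone. Recoil tends to violate it. In a two-body state with momentum fractions $x_s$ and $x_c$, one has $x_s{\bf b}_s+x_c{\bf b}_c=0$, and the ratio would be $-1$ if the fractions were sharp. Gluons and fluctuations of the fractions weaken the anticorrelation by an unknown amount. A determination of $C$ well below the value in Eq.~(\ref{test}) would rule out the molecular widths, up to $1/N_c$ corrections, without any calculation of the excited states.

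The proof also gives information on the composition of the excited states. The vectors $u_H$, $x$ and $w_a$ contain no extra quark pairs, so $u_S$ may be replaced by its projection onto that sector. Let $Z$ be the squared norm of the projection. Then $\kappa^2$ is replaced by $Z-h^2/(1-g^2)$, and
\begin{equation}\label{Z}
Z\ge\frac{h^2}{1-g^2}+\frac{1}{\Delta^2}\left(\tb-\frac{gh\beta}{1-g^2}\right)^2 .
\end{equation}
The molecular couplings give $Z\ge0.68$. This result is less robust than Eq.~(\ref{em}). For a state with $Z$ well below one, overlap with the meson cloud of the ground state corrects it at order $N_c^{-1/2}$. Eq.~(\ref{Z}) therefore does not exclude a molecule. It shows that a mostly molecular state with these couplings must obtain a substantial part of them from the quark pairs in the $D_s^{(*)}$.

\section{Conclusions}

The coupling that controls the electromagnetic decays of the $D_{s0}(2317)$ and $D_{s1}(2460)$ has so far been a free parameter of the effective theory. In this paper it is confined to an interval determined by ground-state form factors and the axial couplings. The inequality is exact at large $N_c$ for any quark masses, is attained by the nonrelativistic oscillator, and is independent of the structure of the excited states. It turns the measured branching ratios into limits on the total widths that lie a factor of 4 to 14 below the experimental ones. It also gives a two-sided bound on $\tau_{1/2}(1)$ that agrees with lattice QCD.

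The $1/N_c$ corrections have not been computed, present inputs give no lower limit on the charm widths, and the molecular question remains open. Better lattice values of the radii, $G_M^a$ and $h$ would sharpen the limits directly. The most useful new input would be the correlation $\langle{\bf b}_s\cdot{\bf b}_c\rangle$, which through Eq.~(\ref{test}) tests the widths predicted for molecules.

\section{Appendix}

Let ${\cal M}^\mu$ be the matrix element of the electromagnetic current between a ground state $f$ with ${\bf P}_\perp=0$ and an excited state $i$, at $q^+=0$. To first order in ${\bf q}$, Eq.~(\ref{overlap}) gives ${\cal M}^+=2iP^+{\bf q}\cdot\langle i|{\bf d}|f\rangle$, where ${\bf d}=\frac13{\bf b}_s+e_Q{\bf b}_Q$. Current conservation reads $\frac12q^-{\cal M}^+={\bf q}\cdot\bm{\mathcal M}_\perp$, with $q^-=(m_i^2-m_f^2+{\bf q}^2)/P^+$. As ${\bf q}\to0$,
\begin{equation}
\bm{\mathcal M}_\perp=i\,(m_i^2-m_f^2)\,\langle i|{\bf d}|f\rangle=2i\,m_ik\,\langle i|{\bf d}|f\rangle\,.
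\end{equation}
At this point $q^2=0$ and all momenta are collinear, so these are the exact helicity amplitudes for a real photon. The two photon helicities contribute equally by reflection symmetry. Hence
\begin{equation}
\Gamma=\frac{k}{8\pi m_i^2}\,\frac{4\pi\alpha}{2J_i+1}\sum|\bm{\mathcal M}_\perp|^2
=\frac{2\alpha k^3}{9\,(2J_i+1)}\sum_\lambda|\langle i,\lambda-1|B|f,\lambda\rangle|^2\,.
\end{equation}
Inserting Eq.~(\ref{amps}) gives Eq.~(\ref{rates}).

For the vector meson, the matrix elements in Eq.~(\ref{overlap}) are expressed through the three covariant form factors $G_{1,2,3}$ by~\cite{bhiller}
\begin{eqnarray}
I_{++}=I_{--}&=&G_1+\eta G_3\,,\qquad I_{00}=(1-2\eta)G_1+2\eta G_2-2\eta^2G_3\,,\nn\\
|I_{+0}|&=&\sqrt{\eta/2}\;|2G_1-G_2+2\eta G_3|\,,
\end{eqnarray}
where $\eta={\bf q}^2/4m_V^2$. The Sachs form factors are $G_M=G_2$ and $G_C=G_1+\frac23\eta\,[G_1-G_2+(1+\eta)G_3]$, with $G_1(0)=1$. It follows that
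\begin{equation}
I_{++}+I_{00}+I_{--}=3G_C+4\eta\,(G_M-1)+O(\eta^2)\,.
\end{equation}
The expectation value of ${\bf b}^2$ is $-4\,d/d{\bf q}^2$ of the diagonal matrix element, averaged over the direction of ${\bf q}$. The three vector states sum to $2r_V^2-4(G_M-1)/m_V^2$, and the pseudoscalar gives $\frac23r_P^2$. The average of the four is $L_a$ in Eq.~(\ref{ground}).

Finally, Eq.~(\ref{mirror}) implies $\langle V_-|B_a|V_0\rangle=\langle V_0|B_a|V_+\rangle$ and $\langle V_-|B_a|P\rangle=-\langle P|B_a|V_+\rangle$. Therefore
\begin{equation}
\beta_a=\tfrac12\left(\sqrt2\,\langle V_0|B_a|V_+\rangle+\sqrt2\,\langle P|B_a|V_+\rangle\right).
\end{equation}
The term of $I_{+0}$ linear in ${\bf q}$ gives $\sqrt2\,\langle V_0|B_a|V_+\rangle=(G_M^a-2)/m_V$. Comparison of the rate formula above with that of Ref.~\cite{donald} gives $\sqrt2\,\langle P|B_a|V_+\rangle=\pm2V_a/(m_P+m_V)$. The signs are fixed by the phase convention of Eq.~(\ref{basis}), in which the two matrix elements become equal as $m_Q\to\infty$. For the antiquark both are then positive. For the heavy quark $G_M^Q$ and $V_Q$ tend to one, and both matrix elements tend to $-1/m_Q$. This completes the derivation of Eq.~(\ref{ground}).

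\end{document}
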